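\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Low-Rank Matrix Recovery without Independence:\\ Sharp Rates for Log-Concave and Convex Quadratic Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
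\maketitle

\begin{abstract}
A Hermitian $n\times n$ matrix of rank $r$ can be recovered by convex programming from $\mathcal{O}(rn)$ quadratic measurements $a_k^*M_0a_k$ when the sampling vectors have independent entries with enough moments. We determine what happens when independence is replaced by log-concavity. Our model contains the isotropic log-concave vectors and their products with arbitrary scalar factors, and hence heavy-tailed laws with no finite mean.

We prove that nuclear norm minimization and semidefinite-constrained empirical risk minimization achieve uniform, stable and robust recovery from $\mathcal{O}(\min\{r^2n,n^2\})$ measurements. The quadratic dependence on the rank is necessary: for one explicit log-concave ensemble, both programs fail below this order, as does the minimization of any unitarily invariant norm. The loss is confined to exceptional matrices. For every ensemble in the model, the optimal $\mathcal{O}(rn)$ measurements suffice for all matrices whose range avoids an exponentially small set of subspaces. In particular, PhaseLift succeeds with $\mathcal{O}(n)$ measurements throughout the model. The main tool is the dimension-free inequality $\E|X^\top MX-t|\ge c\|M\|_F^2/\|M\|_*$, which we prove for every isotropic log-concave vector $X$.
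\end{abstract}

\section{Introduction}

Phase retrieval~\cite{CSV}, covariance sketching~\cite{CCG,CZ} and quantum state tomography~\cite{KRT} all lead to the recovery of an approximately low-rank Hermitian matrix $M_0\in\mH_n$ from the measurements
\begin{equation}\label{eq:model}
y=\mA(M_0)+\omega,\qquad \mA(M)=\{a_k^*Ma_k\}_{k=1}^m .
\end{equation}
Here $a_1,\dots,a_m$ are independent copies of a sampling vector $a\in\C^n$, and $\omega\in\R^m$ is noise. Two convex programs are standard. If $\|\omega\|_{\ell_q}\le\eta$, one uses nuclear norm minimization,
\begin{equation}\label{eq:nuclear}
\min_{M\in\mH_n}\|M\|_*\quad\text{subject to}\quad\|\mA(M)-y\|_{\ell_q}\le\eta .
\end{equation}
If $M_0\succeq0$, one may instead use semidefinite-constrained empirical risk minimization,
\begin{equation}\label{eq:psd}
\min_{M\in\mH_n}\|\mA(M)-y\|_{\ell_q}\quad\text{subject to}\quad M\succeq0 .
\end{equation}
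In rank one these are the PhaseLift programs~\cite{CSV,CL}.

The sample complexity $m=\mathcal{O}(rn)$ is known for Gaussian vectors~\cite{KRT,KKRT} and for vectors with independent sub-Gaussian entries~\cite{CCG}; see~\cite{KS} for complex phase retrieval. Huang and Li~\cite{HL} recently reached the same rate for independent entries with $4+\delta$ moments, and for projective $4$-designs. In each of these cases an explicit formula for $\E|a^*Ha|^2$ shows that $|a^*Ha|$ is typically at least of order $\|H\|_F$. The formula comes from independence or from exact moment identities. Sampling patterns produced by a physical device, which motivate~\cite{HL}, need have neither property.

In compressed sensing, the usual geometric substitute for independence is log-concavity~\cite{ALPT1}. It covers the uniform distribution on any convex set of admissible patterns, and it has a heavy-tailed extension to convex measures~\cite{Bob}. Log-concavity also gives the small ball condition behind the stability of real phase retrieval~\cite{EM,DR}. For low-rank recovery, however, one needs lower bounds on indefinite quadratic forms of high rank, and here log-concave vectors can behave very differently from Gaussian ones~\cite{GM1,GM2}. This raises the following question:
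\begin{itemize}
\item[] \textbf{\textit{How many quadratic measurements does convex low-rank recovery need if the entries of the sampling vector are dependent and only convexity of its distribution is assumed?}}
\end{itemize}

We answer this question up to constant factors. The worst-case sample complexity of~\eqref{eq:nuclear} and~\eqref{eq:psd} over this class is of order $\min\{r^2n,n^2\}$. Thus the rate $rn$ does not survive the removal of independence, although $\mathcal{O}(rn)$ measurements still determine every rank-$r$ matrix. On the other hand, the rate $rn$ does survive, for every ensemble in the class, at all matrices with a typical range. The upper bounds allow an arbitrary scalar factor in front of the log-concave vector, so they require no moments. We are not aware of earlier recovery guarantees for the two programs over the whole log-concave class, even for $r=1$.

The upper bounds follow the scheme of the rank null space property~\cite{KKRT} and the small ball method~\cite{KM}. Their main new ingredient is a lower bound for quadratic forms of log-concave vectors, Theorem~\ref{thm:quad}. Glazer and Mikulincer proved variance lower bounds for product measures~\cite{GM1}, and for $L^p$ balls and measures invariant under signed permutations~\cite{GM2}. Theorem~\ref{thm:quad} needs no symmetry. Its proof starts from the moment map computation by which Chen and Klartag~\cite{ChK} and Letwin~\cite{Let} obtained \emph{upper} bounds on such variances. We find a second sign in that computation, which controls indefinite matrices from below. We then transfer the resulting estimate to the quadratic form by displacement convexity~\cite{McC}. The lower bound on the sample complexity comes from an ellipsoid fitting problem with random radii, which we solve by a least squares construction in the spirit of~\cite{BMMP}.

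We write $\|\cdot\|_*$, $\|\cdot\|_F$ and $\|\cdot\|_{op}$ for the nuclear, Frobenius and operator norms, and $\|\cdot\|$ for the Euclidean norm. The matrix $M^{r,c}$ is $M$ minus its best rank-$r$ approximation, and $P_E$ is the orthogonal projection onto a subspace $E$. A real random vector is \emph{isotropic} if it is centered with identity covariance. The letters $c,C$ denote positive constants that may change from line to line. They are universal, except that in statements involving the parameter $\gamma$ of Definition~\ref{def:model} they may depend on $\gamma$.

Section~\ref{sec:main} states the results. Section~\ref{sec:proof} proves the inequality for quadratic forms and the recovery guarantees. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:stability} treats identifiability and phase retrieval.

\section{Main Results}\label{sec:main}

\begin{definition}\label{def:model}
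Let $0\le\gamma<1$. A random vector $a\in\C^n$ is \emph{$\gamma$-admissible} if $a=sb$, where
\begin{itemize}
\item $b$ has a log-concave density on $\C^n\cong\R^{2n}$, with $\E b=0$, $\E bb^*=I$ and $\|\E bb^\top\|_{op}\le\gamma$;
\item $s$ is a scalar random variable with $\Prob(|s|\ge1)\ge1/2$, which may depend on $b$ in any way.
\end{itemize}
\end{definition}

The condition on $\E bb^\top$ keeps $b$ away from the real vectors, as in~\cite{KS,HL}. It holds with $\gamma=0$ if the law of $b$ is invariant under multiplication by phases.

To treat both programs together, we call $M^\sharp$ a \emph{convex solution} in either of two cases. In the first, $\|\omega\|_{\ell_q}\le\eta$ and $M^\sharp$ solves~\eqref{eq:nuclear}. In the second, $M_0\succeq0$, $M^\sharp$ solves~\eqref{eq:psd}, and we put $\eta=\|\omega\|_{\ell_q}$. Throughout, $q\ge1$ is arbitrary.

\begin{theorem}\label{thm:uniform}
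Let $a$ be $\gamma$-admissible and $1\le r\le n$. Suppose that
\[
m\ge C\min\{r^2n,\;n^2\}.
\]
Then, with probability at least $1-e^{-cm}$, for all $M_0\in\mH_n$ every convex solution obeys
\[
\|M^\sharp-M_0\|_F\le\frac{C}{\sqrt r}\|M_0^{r,c}\|_*+C\frac{\sqrt r\,\eta}{m^{1/q}},
\qquad
\|M^\sharp-M_0\|_*\le 8\|M_0^{r,c}\|_*+C\frac{r\,\eta}{m^{1/q}} .
\]
\end{theorem}

The next theorem shows that this sample complexity cannot be lowered.

\begin{theorem}\label{thm:lower}
Let $n$ exceed a universal constant, let $1\le r\le n$, and put $\ell=\min\{r,\lfloor\sqrt n\rfloor\}$. Let $a=(x,g)$, where $x$ is uniform on the ball of radius $\sqrt{\ell+1}$ in $\C^\ell$ and $g$ is an independent standard Gaussian vector in $\C^{n-\ell}$. Then $a$ is log-concave and $0$-admissible. Let $M_0$ be the projection onto the first $\ell$ coordinates. If
\[
m\le c\min\{r^2n,\;n^2\},
\]
then with probability at least $0.9$ there is a matrix $Z\succeq0$ such that $\mA(Z)=\mA(M_0)$, $ZM_0=0$, and $Z$ is strictly smaller than $M_0$ in every unitarily invariant norm. In particular, in the noiseless case $M_0$ does not solve~\eqref{eq:nuclear} and is not the unique solution of~\eqref{eq:psd}.
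\end{theorem}

Matrices like this $M_0$ are rare, whichever admissible ensemble is used.

\begin{theorem}\label{thm:typical}
Let $a$ be $\gamma$-admissible and $1\le r\le10^{-4}n$. There is a set $\mathcal G$ of $r$-dimensional subspaces of $\C^n$, which depends only on $r$ and the law of $b$ and has Haar measure at least $1-e^{-n}$, with the following property. Suppose that
\[
m\ge Crn .
\]
Then, with probability at least $1-e^{-cm}$, for all $E\in\mathcal G$ and all $M_0\in\mH_n$ every convex solution obeys
\[
\|M^\sharp-M_0\|_*\le 8\|M_0-P_EM_0P_E\|_*+C\frac{\sqrt r\,\eta}{m^{1/q}} .
\]
\end{theorem}

For $r>10^{-4}n$, Theorem~\ref{thm:uniform} already needs only $\mathcal O(rn)$ measurements. This order is optimal, since matrices of rank $r$ have $2rn-r^2$ degrees of freedom. Both upper bounds rest on the following inequality.

\begin{theorem}\label{thm:quad}
Let $X\in\R^d$ be isotropic and log-concave. Let $p(x)=x^\top Mx+\langle u,x\rangle+t$, where $M\ne0$ is real symmetric, $u\in\R^d$ and $t\in\R$. Then, for a universal constant $c>0$,
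\[
\E|p(X)|\ge c\,\frac{\|M\|_F^2}{\|M\|_*}.
\]
In particular, $\Var(X^\top MX)\ge c^2\|M\|_F^2/\operatorname{rank}(M)$.
\end{theorem}

For the isotropic Euclidean ball, $\Var\|X\|^2$ is bounded in every dimension, so Theorem~\ref{thm:quad} is sharp up to the constant in every rank. This example appears in~\cite{GM1}.

The program~\eqref{eq:psd} is invariant under linear changes of variables. This gives a statement with no independence, no moments and no normalization.

\begin{corollary}\label{cor:convex}
Let $a$ have a density $f$ on $\C^n$ with $f(e^{\mathrm i\theta}z)=f(z)$. Assume that $f$ is log-concave, or that $f^{-1/(2n+\nu)}$ is convex for some $\nu\ge1$. If $m\ge C\min\{r^2n,n^2\}$, then with probability at least $1-e^{-cm}$ every $M_0\succeq0$ of rank at most $r$ is the only positive semidefinite solution of $\mA(M)=\mA(M_0)$. The constants are universal.
\end{corollary}

\begin{remark}[Heavy Tails]
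Corollary~\ref{cor:convex} includes the multivariate Student and Cauchy laws. Admissible vectors need not have independent entries, and the vectors of~\cite{HL} need not be admissible, so neither model contains the other. For~\eqref{eq:psd}, the failure probability here is exponentially small in $m$, whereas it is polynomially small in~\cite{HL}.
\end{remark}

\begin{remark}[Optimal Noise Amplification]
The factors $\sqrt r$ and $r$ in Theorem~\ref{thm:uniform} cannot be improved by any decoder when $q\le2$ and $r\le n/2$. Take $a=(x,x',g)$, with $x,x'$ independent and uniform on the ball of radius $\sqrt{r+1}$ in $\C^r$. Let $P,P'$ be the projections onto these two blocks. Then $\E|a^*(P-P')a|^2=2r/(r+2)\le2$. Hence $\|\mA(P)-\mA(P')\|_{\ell_q}\le5m^{1/q}$ with probability at least $0.9$, while $\|P-P'\|_F=\sqrt{2r}$ and $\|P-P'\|_*=2r$.
\end{remark}

\begin{remark}[Scope of the Lower Bound]
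Theorem~\ref{thm:lower} concerns convex relaxation and not identifiability. By Theorem~\ref{thm:ident}, $\mathcal O(rn)$ measurements determine all rank-$r$ matrices stably. We do not claim that every efficient algorithm needs $\min\{r^2n,n^2\}$ measurements.
\end{remark}

\section{Proof of Main Results}\label{sec:proof}

\subsection{Preliminaries}

\subsubsection{Log-Concave Vectors}

In the next three facts, $X\in\R^d$ is isotropic and log-concave.

\begin{fact}[\cite{CW}]\label{fact:CW}
Every nonzero polynomial $p$ of degree at most two satisfies
\[
\Prob\big(|p(X)|\le\varepsilon\,\E|p(X)|\big)\le C\sqrt\varepsilon\quad(\varepsilon>0),\qquad \E p(X)^2\le C(\E|p(X)|)^2 .
\]
\end{fact}

\begin{fact}[\cite{ALPT2}]\label{fact:cov}
If $X_1,\dots,X_m$ are independent copies of $X$ and $m\ge d$, then with probability at least $1-2e^{-c\sqrt d}$,
\[
\Big\|\frac1m\sum_{k=1}^mX_kX_k^\top-I\Big\|_{op}\le C\sqrt{d/m}.
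\]
\end{fact}

The same bound holds in expectation. Indeed, the second moment of the left side is at most $\E\|X\|^4/m\le Cd^2/m$, and the Cauchy--Schwarz inequality handles the exceptional event.

\begin{fact}[{\cite[Theorem 1.2]{Let}}]\label{fact:Letwin}
$\Var(X^\top MX)\le8\|M\|_F^2$ for every real symmetric $M$.
\end{fact}

\subsubsection{Moment Map}\label{sec:momentmap}

Call $X$ \emph{regular} if it has density $e^{-V}$ on a bounded open convex set $\Omega$, with $V$ smooth and convex near $\overline\Omega$. Every isotropic log-concave law is a limit of regular isotropic ones, weakly and in all moments: convolve with a small Gaussian, restrict to a large ball, and renormalize. It therefore suffices to prove Theorem~\ref{thm:quad} and Proposition~\ref{prop:cumulant} below for regular $X$.

For regular $X$, the results of~\cite{CK,Kl} provide a smooth convex function $\varphi:\R^d\to\R$ with the following properties; see also~\cite[Section 2.1]{Let}. The function $e^{-\varphi}$ is the density of a random vector $Y$. The map $\nabla\varphi:\R^d\to\Omega$ is a diffeomorphism, and $\nabla\varphi(Y)$ has the law of $X$. The Hessian $\tau=\nabla^2\varphi$ is positive definite and bounded, and
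\begin{equation}\label{eq:MA}
e^{-V(\nabla\varphi)}\det\tau=e^{-\varphi}.
\end{equation}
Expectations of functions on $\R^d$ are taken at $Y$, and we identify $X$ with $\nabla\varphi(Y)$. Integration by parts gives the Stein identity~\cite{Fa}
\begin{equation}\label{eq:stein}
\E\,\langle X,\theta\rangle p(X)=\E\langle\tau\theta,\nabla p(X)\rangle
\end{equation}
for polynomials $p$. In particular $\E\tau=I$. Define
\[
Lu=\Tr(\tau^{-1}\nabla^2u)-\langle\nabla V(\nabla\varphi),\nabla u\rangle,\qquad
\Gamma(u,v)=\langle\tau^{-1}\nabla u,\nabla v\rangle,\qquad\Gamma(u)=\Gamma(u,u).
\]
Then $\E[vLu]=-\E\Gamma(u,v)$ if $u$ or $v$ has compact support. The Brascamp--Lieb inequality~\cite{BL} states that, for bounded smooth $u$,
\begin{equation}\label{eq:BL}
\Var(u)\le\E\Gamma(u).
\end{equation}
Differentiating the logarithm of~\eqref{eq:MA} twice gives~\cite[Lemma 2.4]{Let}
\begin{equation}\label{eq:Ltau}
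L\tau=-\tau+\tau\,\nabla^2V(\nabla\varphi)\,\tau+\Lambda,\qquad
\Lambda_{ij}=\Tr(\tau^{-1}\partial_i\tau\,\tau^{-1}\partial_j\tau).
\end{equation}
The following fact is also used in~\cite{Let}. A proof is included in Appendix~\ref{ap:int}.

\begin{fact}\label{fact:int}
If $u$ is smooth and bounded and $Lu$ is bounded below, then $Lu$ is integrable and $\E Lu=0$.
\end{fact}

\subsection{Quadratic Form}

We first study the Hessian. For a real symmetric matrix $N$, put
\[
S_N=\Tr(N\tau N\tau),\qquad G_N=\sum_{i,j}(\tau^{-1})_{ij}\Tr(N\,\partial_i\tau\,N\,\partial_j\tau).
\]
In the next proposition, the two upper bounds in~\eqref{eq:upper} are due to Letwin~\cite[Theorem 2.5 and its proof]{Let}. The point is the lower bound in~\eqref{eq:reverse}, which holds although $M$ may be indefinite.

\begin{proposition}\label{prop:hessian}
Let $M\neq0$ be real symmetric and $B=(M^2)^{1/2}$. Then
\begin{gather}
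\E S_B\le2\|M\|_F^2,\qquad \E G_B\le\|M\|_F^2,\label{eq:upper}\\
\E S_M\ge\tfrac14\|M\|_F^2,\qquad \E S_B^{3/2}\le12\|M\|_F^3.\label{eq:reverse}
\end{gather}
\end{proposition}

\begin{proof}
The proof has three steps.

\textbf{Step 1. A differential inequality.} Since $N\tau N\succeq0$ and $\nabla^2V\succeq0$, the product rule and~\eqref{eq:Ltau} give
\[
\tfrac12LS_N=G_N+\Tr(N\tau N\,L\tau)\ge G_N+F_N-S_N,\qquad F_N=\Tr(N\tau N\Lambda).
\]
Fix a point. Let $n_1,\dots,n_d$ be the eigenvalues of $\tau^{1/2}N\tau^{1/2}$ there, with orthonormal eigenvectors $o_1,\dots,o_d$. Put $T_{ijk}=\nabla^3\varphi(\tau^{-1/2}o_i,\tau^{-1/2}o_j,\tau^{-1/2}o_k)$. Then
\[
F_N=\sum_{i,j,k}n_i^2T_{ijk}^2,\qquad G_N=\sum_{i,j,k}n_in_jT_{ijk}^2 .
\]
The tensor $T$ is symmetric, so
\[
F_N-G_N=\frac12\sum_{i,j,k}(n_i-n_j)^2T_{ijk}^2\ge0,\qquad
F_N+2G_N=\frac13\sum_{i,j,k}(n_i+n_j+n_k)^2T_{ijk}^2\ge0 .
\]
Consequently
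\begin{equation}\label{eq:diffineq}
\tfrac12LS_N\ge\max\{2G_N,-G_N\}-S_N .
\end{equation}
The maximum is nonnegative and $S_N$ is bounded. By Fact~\ref{fact:int}, $G_N$ is integrable and
\begin{equation}\label{eq:twosigns}
-\E S_N\le\E G_N\le\tfrac12\E S_N .
\end{equation}

\textbf{Step 2. Two-sided bounds.} After a rotation, $M=\operatorname{diag}(\mu_1,\dots,\mu_d)$. Then
\[
S_M=\sum_{i,j}\mu_i\mu_j\tau_{ij}^2,\qquad G_M=\sum_{i,j}\mu_i\mu_j\Gamma(\tau_{ij}),
\]
and the same formulas hold for $B$ with $|\mu_i\mu_j|$. By~\eqref{eq:BL}, $\E\tau_{ij}^2\le\delta_{ij}+\E\Gamma(\tau_{ij})$. Summing and using~\eqref{eq:twosigns},
\[
\E S_B\le\|M\|_F^2+\E G_B\le\|M\|_F^2+\tfrac12\E S_B,
\]
which proves~\eqref{eq:upper}. Next, $S_B-S_M$ involves only pairs with $\mu_i\mu_j<0$, and $\E\tau_{ij}=0$ for these pairs. Therefore
\[
\E S_B-\E S_M\le\E G_B-\E G_M\le\tfrac12\E S_B+\E S_M ,
\]
where we used both sides of~\eqref{eq:twosigns}. Hence $\E S_M\ge\frac14\E S_B\ge\frac14\|M\|_F^2$, the last inequality following from Jensen's inequality and $\E\tau=I$.

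\textbf{Step 3. A higher moment.} Write $S=S_B>0$. The Cauchy--Schwarz inequality gives $\Gamma(S)\le4SG_B$. So~\eqref{eq:diffineq} yields $LS\ge\Gamma(S)/S-2S$, and
\[
L(S^{3/2})=\tfrac32S^{1/2}LS+\tfrac34S^{-1/2}\Gamma(S)\ge4\Gamma(S^{3/4})-3S^{3/2}.
\]
By Fact~\ref{fact:int}, $\E\Gamma(S^{3/4})\le\frac34\E S^{3/2}$. Applying~\eqref{eq:BL} to $S^{3/4}$, we obtain
\[
\E S^{3/2}\le4(\E S^{3/4})^2\le4(\E S)^{3/2}\le12\|M\|_F^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Let $M=\operatorname{diag}(\mu_i)$ and $B$ be as above. Put
\[
\sigma^2=\|M\|_F^2/\|M\|_*,\qquad \|v\|_B^2=v^\top Bv .
\]
We construct a random segment along which $p$ has second derivative of order $\sigma^2$, and whose points are distributed no worse than $X$.

\textbf{Step 1. A random direction.} Let $\varepsilon_i$ be Rademacher variables independent of $Y$, and set
\[
\theta_\pm=\|M\|_*^{-1/2}\sum_{i:\,\pm\mu_i>0}\varepsilon_i|\mu_i|^{1/2}e_i .
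\]
Then $\|\theta_\pm\|\le1$ and $\E\theta_\pm\theta_\pm^\top\preceq B/\|M\|_*$. Moreover,
\[
\E\,\theta_+^\top\tau M\tau\theta_+-\E\,\theta_-^\top\tau M\tau\theta_-=\E S_M/\|M\|_*\ge\sigma^2/4 .
\]
So for one of the two choices $\theta=\theta_\pm$, the vector $w=\tau(Y)\theta$ satisfies
\begin{equation}\label{eq:w}
\E|w^\top Mw|\ge\sigma^2/8,\qquad \E\|w\|_B^3\le C\,\E(S_B/\|M\|_*)^{3/2}\le C\sigma^3 .
\end{equation}
The second estimate uses the Khintchine--Kahane inequality and~\eqref{eq:reverse}.

\textbf{Step 2. The segment.} Fix $h\in(0,1)$ and condition on $\theta$. Let
\[
\mE=\{y:\varphi(y+h\theta)\le\varphi(y)+\log2\}.
\]
Outside $\mE$ we have $e^{-\varphi(y)}\le2|e^{-\varphi(y)}-e^{-\varphi(y+h\theta)}|$. Thus
\begin{equation}\label{eq:Ec}
\Prob(Y\notin\mE)\le2h\int|\partial_\theta e^{-\varphi}|=2h\,\E|\langle X,\theta\rangle|\le2h .
\end{equation}
For $\lambda\in[0,1]$, put $\Phi_\lambda(y)=(1-\lambda)\nabla\varphi(y)+\lambda\nabla\varphi(y+h\theta)$. This is the gradient of a function with positive definite Hessian, so it is injective, and its values lie in $\Omega$. By~\eqref{eq:MA}, the convexity of $V$ and the concavity of $\log\det$,
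\[
e^{-V(\Phi_\lambda(y))}\det\nabla\Phi_\lambda(y)\ge e^{-(1-\lambda)\varphi(y)-\lambda\varphi(y+h\theta)}\ge\tfrac12e^{-\varphi(y)}\qquad(y\in\mE).
\]
A change of variables now gives $\E\big[|p(\Phi_\lambda(Y))|\mathbf 1_\mE\big]\le2\E|p(X)|$. Let $v=(\Phi_1(Y)-\Phi_0(Y))/h$. Since $p$ is quadratic,
\[
\tfrac12h^2\,v^\top Mv=p(\Phi_0(Y))+p(\Phi_1(Y))-2p(\Phi_{1/2}(Y)).
\]
It follows that
\begin{equation}\label{eq:v}
\E\big[|v^\top Mv|\mathbf 1_\mE\big]\le16h^{-2}\,\E|p(X)| .
\end{equation}

\textbf{Step 3. Comparing $v$ and $w$.} Put $\psi=\|(\partial_\theta\tau)\theta\|_B$. Taylor's formula gives
\[
\|v-w\|_B\le\int_0^h\psi(Y+z\theta)\,dz .
\]
For $y\in\mE$ and $z\in[0,h]$, the convexity of $\varphi$ gives $e^{-\varphi(y)}\le2e^{-\varphi(y+z\theta)}$. Hence $\E[\|v-w\|_B\mathbf 1_\mE]\le2h\,\E\psi$. By the symmetry of third derivatives and the Cauchy--Schwarz inequality,
\[
\psi^2=\sum_i|\mu_i|\,\langle\theta,\nabla(\tau\theta)_i\rangle^2\le(\theta^\top\tau\theta)\sum_i|\mu_i|\,\Gamma\big((\tau\theta)_i\big).
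\]
We now average over $\theta$ as well. Since $\E\,\theta^\top\tau\theta\le1$, another use of the Cauchy--Schwarz inequality and~\eqref{eq:upper} give $\E\psi\le(\E G_B/\|M\|_*)^{1/2}\le\sigma$. By Markov's inequality and~\eqref{eq:Ec}, the event
\[
\mE'=\{Y\in\mE,\ \|v-w\|_B\le\sqrt h\,\sigma\}
\]
has probability at least $1-4\sqrt h$.

\textbf{Step 4. Conclusion.} On $\mE'$ we have $|w^\top Mw|\le|v^\top Mv|+2\sqrt h\,\sigma\|w\|_B+h\sigma^2$. On the complement we use $|w^\top Mw|\le\|w\|_B^2$ and H\"older's inequality. By~\eqref{eq:w} and~\eqref{eq:v},
\[
\sigma^2/8\le16h^{-2}\,\E|p(X)|+Ch^{1/6}\sigma^2 .
\]
Choosing $h$ to be a small universal constant completes the proof.
\end{proof}

\subsection{Covariance of Quadratic Forms}

Theorem~\ref{thm:quad} allows some quadratic forms to have variance much smaller than $\|M\|_F^2$. Such forms occupy few dimensions. The cumulant estimate behind this can also be deduced from the recently proved KLS inequality~\cite{BKL}. We give a short direct argument.

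\begin{proposition}\label{prop:cumulant}
Let $X\in\R^d$ be isotropic and log-concave, and let
\[
\kappa_{ijkl}=\E X_iX_jX_kX_l-\delta_{ij}\delta_{kl}-\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}.
\]
Then $\|\kappa\|_F^2\le144d$. Consequently, $\Var(X^\top MX)\ge\|M\|_F^2$ on a subspace of symmetric matrices of codimension at most $144d$.
\end{proposition}

\begin{proof}
Fix $l$ and put $T_{ijk}=\kappa_{ijkl}$. Consider the cubic polynomial
\[
p(x)=\sum_{i,j,k}T_{ijk}x_ix_jx_k-3\sum_{i,j}T_{ijj}x_i .
\]
Then $\E X_lp(X)=\|T\|_F^2$. Also $\partial_ip(x)=3(x^\top T_ix-\Tr T_i)$, where $T_i=(T_{ijk})_{j,k}$. Fact~\ref{fact:Letwin} gives $\E\|\nabla p(X)\|^2\le72\|T\|_F^2$. By~\eqref{eq:stein} and the Cauchy--Schwarz inequality, $\|T\|_F^2\le72\,\E\|\tau e_l\|^2$. Summing over $l$ and using~\eqref{eq:upper} with $M=I$ gives the first claim.

View $\kappa$ as a self-adjoint operator on symmetric matrices. It has at most $144d$ eigenvalues below $-1$. The second claim follows because $\Var(X^\top MX)=2\|M\|_F^2+\langle M,\kappa M\rangle$.
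\end{proof}

We now return to a $\gamma$-admissible vector $a=sb$. Define
\[
\|H\|_b=\E|b^*Hb|,\qquad H\in\mH_n .
\]

\begin{lemma}\label{lm:population}
There is a real subspace $\mD\subset\mH_n$ of dimension at most $288n$, with orthogonal projection $\Pi$, such that for all $H\in\mH_n$,
\begin{equation}\label{eq:population}
|\Tr H|\le\|H\|_b,\qquad \|H\|_F^2\le C\|H\|_*\|H\|_b,\qquad \|H-\Pi H\|_F\le C\|H\|_b .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from $\E b^*Hb=\Tr H$. Let $\Sigma$ be the covariance of $\tilde b=(\Re b,\Im b)\in\R^{2n}$. Its eigenvalues lie in $[\frac{1-\gamma}2,\frac{1+\gamma}2]$, and $X=\Sigma^{-1/2}\tilde b$ is isotropic and log-concave. We have $b^*Hb=X^\top\widetilde HX$, where
\[
\widetilde H=\Sigma^{1/2}\begin{pmatrix}\Re H&-\Im H\\ \Im H&\Re H\end{pmatrix}\Sigma^{1/2},\qquad
\|\widetilde H\|_F\ge c\|H\|_F,\qquad\|\widetilde H\|_*\le2\|H\|_* .
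\]
So Theorem~\ref{thm:quad} gives the second inequality.

By Proposition~\ref{prop:cumulant}, $\Var(b^*Hb)\ge c\|H\|_F^2$ on a subspace of $\mH_n$ of codimension at most $288n$. By the min--max principle, the nonnegative quadratic form $H\mapsto\Var(b^*Hb)$ has at most $288n$ eigenvalues below $c$. Let $\mD$ be the span of the corresponding eigenvectors. Then $c\|H-\Pi H\|_F^2\le\Var(b^*Hb)\le C\|H\|_b^2$, by Fact~\ref{fact:CW}.
\end{proof}

\subsection{Small Ball Method and Null Space Property}

We apply the small ball method~\cite{KM} with $\|H\|_b$ in place of the Frobenius norm. For $K\ge1$, let
\[
\mT_K=\{H\in\mH_n:\|H\|_*\le K\|H\|_b\}.
\]

\begin{lemma}\label{lm:sample}
If $m\ge C\min\{K^2n,n^2\}$, then with probability at least $1-e^{-cm}$,
\begin{equation}\label{eq:sample}
\|\mA(H)\|_{\ell_q}\ge c\,m^{1/q}\|H\|_b\qquad\text{for all }H\in\mT_K .
\end{equation}
If $m\ge Crn$, the same holds with $\mT_K$ replaced by the Hermitian matrices of rank at most $2r$.
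\end{lemma}

\begin{proof}
Write $a_k=s_kb_k$ and normalize $\|H\|_b=1$. By Fact~\ref{fact:CW}, there is a universal $\xi>0$ with $\Prob(|b^*Hb|\ge2\xi)\ge0.95$. We claim that, with probability at least $1-e^{-cm}$, every $H$ under consideration has
\begin{equation}\label{eq:count}
\#\{k:|b_k^*Hb_k|\ge\xi\}\ge0.8m .
\end{equation}

Suppose first that $m\ge CK^2n$. Let $\chi$ be the even piecewise linear function that is $0$ on $[0,\xi]$, is $1$ on $[2\xi,\infty)$, and is linear in between. Symmetrization, contraction and Fact~\ref{fact:cov}, applied to the vector $X$ from Lemma~\ref{lm:population}, give
\[
\E\sup_H\Big|\frac1m\sum_k\chi(b_k^*Hb_k)-\E\chi(b^*Hb)\Big|
\le\frac{4K}{\xi}\,\E\Big\|\frac1m\sum_k\varepsilon_kb_kb_k^*\Big\|_{op}\le CK\sqrt{\frac nm}\le0.05 .
\]
The bounded differences inequality proves~\eqref{eq:count}.

Next, a Hermitian matrix of rank at most $2r$ can be written as $U_1U_2^*+U_2U_1^*$ with $U_1,U_2\in\C^{n\times2r}$. Membership of $z$ in $\{z:|z^*Hz|\ge\xi\}$ is thus decided by the signs of two quadratic polynomials in $8rn$ real parameters. By~\cite[Theorem 2.2]{GJ}, these sets have VC dimension at most $Crn$. The VC inequality~\cite[Theorem 8.3.23]{Ver} and bounded differences prove~\eqref{eq:count} for $m\ge Crn$. Taking $r=n$ covers all of $\mH_n$ when $m\ge Cn^2$.

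Finally, with probability at least $1-e^{-cm}$, at least $0.4m$ indices have $|s_k|\ge1$. Then for each $H$ at least $m/5$ indices have $|a_k^*Ha_k|\ge\xi$, which gives~\eqref{eq:sample}.
\end{proof}

The next definition is a version of the rank null space property~\cite{KKRT} for a single subspace. It involves only the law of $b$.

\begin{definition}
Let $K\ge1$. A subspace $E\subset\C^n$ is \emph{$K$-regular} if
\[
\|HP_E\|_*\le\tfrac16\|H\|_*+K\|H\|_b\qquad\text{for all }H\in\mH_n .
\]
\end{definition}

\begin{proposition}\label{prop:nsp}
Suppose that $E$ is $K$-regular and that~\eqref{eq:sample} holds on $\mT_{16K}$. Put $\delta=\|M_0-P_EM_0P_E\|_*$. Then every convex solution obeys
\[
\|M^\sharp-M_0\|_*\le8\delta+\frac{CK\eta}{m^{1/q}},\qquad
\|M^\sharp-M_0\|_F\le\frac{C\delta}{\sqrt K}+\frac{C\sqrt K\,\eta}{m^{1/q}} .
\]
\end{proposition}

\begin{proof}
Let $H=M^\sharp-M_0$, $P=P_E$ and $Q=I-P$. For both programs,
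\[
\|\mA(H)\|_{\ell_q}\le2\eta,\qquad\|M_0+H\|_*\le\|M_0\|_*+\|H\|_b .
\]
For~\eqref{eq:nuclear}, the second inequality follows from optimality. For~\eqref{eq:psd}, it follows from $\|M^\sharp\|_*=\Tr M_0+\Tr H$ and~\eqref{eq:population}. Keeping only the diagonal blocks does not increase the nuclear norm, so
\[
\|M_0+H\|_*\ge\|PM_0P\|_*-\|PHP\|_*+\|QHQ\|_*-\delta .
\]
Since $\|M_0\|_*\le\|PM_0P\|_*+\delta$, we get $\|QHQ\|_*\le\|HP\|_*+2\delta+\|H\|_b$. Hence
\[
\|H\|_*\le\|QHQ\|_*+2\|HP\|_*\le3\|HP\|_*+2\delta+\|H\|_b .
\]
Regularity now yields $\|H\|_*\le4\delta+8K\|H\|_b$.

If $H\notin\mT_{16K}$, this gives $\|H\|_*\le8\delta$, and~\eqref{eq:population} gives $\|H\|_F^2\le C\|H\|_*^2/K$. If $H\in\mT_{16K}$, then~\eqref{eq:sample} gives $\|H\|_b\le C\eta m^{-1/q}$, while $\|H\|_*\le16K\|H\|_b$ and $\|H\|_F^2\le CK\|H\|_b^2$. Both bounds follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}

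Let $E$ be any subspace of dimension $r$. By~\eqref{eq:population} and the arithmetic--geometric mean inequality,
\[
\|HP_E\|_*\le\sqrt r\,\|H\|_F\le\big(Cr\|H\|_*\|H\|_b\big)^{1/2}\le\tfrac16\|H\|_*+C'r\|H\|_b .
\]
So every such $E$ is $K$-regular with $K=C'r$. Apply Lemma~\ref{lm:sample} with $16K$. On the resulting event, apply Proposition~\ref{prop:nsp} with $E$ spanned by $r$ eigenvectors of $M_0$ whose eigenvalues are largest in modulus. Then $\delta=\|M_0^{r,c}\|_*$, and the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:typical}}

Let $K=K_0\sqrt r$ for a large constant $K_0$, and let $\mathcal G$ be the set of $K$-regular subspaces of dimension $r$. By Lemma~\ref{lm:sample} and Proposition~\ref{prop:nsp}, we only need to bound the measure of $\mathcal G$. Let $U$ consist of the first $r$ columns of a Haar unitary matrix, and put
\[
\mB=\{H\in\mH_n:\|H\|_*\le1,\ \|H\|_b\le1/K\}.
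\]
By homogeneity, the range of $U$ is $K$-regular if $\sup_{H\in\mB}\|HU\|_*\le1/6$.

Let $H\in\mB$ and $G=\Pi H$. If $K_0$ is large, \eqref{eq:population} gives
\begin{equation}\label{eq:split}
\|G\|_F^2\le C/K_0,\qquad \|(H-G)U\|_*\le\sqrt r\,\|H-G\|_F\le0.01 .
\end{equation}
Write $H=\sum_i\lambda_iz_iz_i^*$ with unit vectors $z_i$ and $\sum_i|\lambda_i|\le1$. Then
\[
\E\|HU\|_*\le\sum_i|\lambda_i|\,\E\|U^*z_i\|\le\sqrt{r/n}\le0.01 ,
\]
so $\E\|GU\|_*\le0.02$. The function $U\mapsto\|GU\|_*$ is $\|G\|_F$-Lipschitz in the Frobenius norm. On the unitary group, an $\mathsf L$-Lipschitz function exceeds its mean by $t$ with probability at most $e^{-nt^2/(12\mathsf L^2)}$~\cite[Corollary 17]{MM}. Hence
\[
\Prob(\|GU\|_*>0.03)\le e^{-cK_0n}.
\]

The set $\Pi\mB$ is a symmetric convex body in a space of dimension at most $288n$. It therefore contains a set $\mathcal N$ of at most $5^{288n}$ points with $\Pi\mB\subset\mathcal N+\frac12\Pi\mB$. For large $K_0$, a union bound gives $\max_{G\in\mathcal N}\|GU\|_*\le0.03$ with probability at least $1-e^{-n}$. Since $G\mapsto\|GU\|_*$ is a seminorm, its supremum over $\Pi\mB$ is then at most $0.06$. By~\eqref{eq:split}, its supremum over $\mB$ is at most $0.07<1/6$. \qed

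\subsection{Proof of Corollary~\ref{cor:convex}}

If $f$ is log-concave, put $b_0=a$ and $s_0=1$. Otherwise, Bobkov's extension~\cite{Bob} of a theorem of Ball states that
\[
\|z\|_f=\Big(\int_0^\infty t^{2n-1}f(tz)\,dt\Big)^{-1/(2n)}
\]
is a norm on $\R^{2n}$; this uses $\nu\ge1$. Let $b_0$ be uniform on its unit ball. Integration in polar coordinates shows that $a/\|a\|$ and $b_0/\|b_0\|$ have the same law. So we can couple them to have $a=s_0b_0$ with $s_0>0$.

In both cases $b_0$ is log-concave and invariant under phases. Hence $\E b_0=0$ and $\E b_0b_0^\top=0$. Let $J=(\E b_0b_0^*)^{-1/2}/s_1$, where $s_1>0$ is a median of $s_0$. Then $Ja$ is $0$-admissible, and $a^*Ma=(Ja)^*(J^{-1}MJ^{-1})(Ja)$. The map $M\mapsto J^{-1}MJ^{-1}$ preserves rank and positivity, so Theorem~\ref{thm:uniform} with $\omega=0$ applies. \qed

\section{Optimality of the Sample Complexity}\label{sec:lower}

In Theorem~\ref{thm:lower}, the measurements $\|x_k\|^2$ have mean $\ell$ but fluctuate only by $\mathcal O(1)$. We reproduce them using the Gaussian coordinates alone. A multiple of the identity accounts for the mean, and the following proposition accounts for the fluctuations.

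\begin{proposition}\label{prop:fit}
Let $d$ exceed a universal constant, $m\le cd^2$ and $1\le R\le\log^3d$. Let $u_k,v_k$, $k\le m$, be independent and uniform on the unit sphere of $\C^d$. Let $z_k$ be independent real random variables, independent of these vectors, with $\E z_k^2\le1$ and $|z_k|\le R$. Then, with probability at least $0.95$, there is $W\in\C^{d\times d}$ such that
\[
\Re(u_k^*Wv_k)=z_k\quad(k\le m),\qquad\|W\|_{op}\le C\big(R+\sqrt{m/d}\big).
\]
\end{proposition}

We use two known estimates.

\begin{fact}[{\cite[Theorem 3.3 in the arXiv version]{ALPT1}}]\label{fact:gram}
Let $X_1,\dots,X_m$, $m\le N$, be independent centered unit vectors in $\R^N$ whose one-dimensional marginals have $\psi_1$-norm at most $C/\sqrt N$. Put $\rho=\sqrt{m/N}$. With probability at least $1-C\exp(-c\sqrt m\log(e/\rho))$, their Gram matrix $\Theta$ satisfies $\|\Theta-I\|_{op}\le C\rho\log(e/\rho)$.
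\end{fact}

\begin{fact}[\cite{BBH}]\label{fact:free}
Let $A_k\in\C^{d\times d}$, $d\ge2$, and let $\varepsilon_k$ be Rademacher variables. Then
\[
\E\Big\|\sum_k\varepsilon_kA_k\Big\|_{op}\le C\big(\varsigma+\upsilon\log^{3/2}d\big),
\]
where $\varsigma^2=\|\sum_kA_kA_k^*\|_{op}+\|\sum_kA_k^*A_k\|_{op}$ and $\upsilon^2=\sup_{\|G\|_F=1}\sum_k|\Tr(G^*A_k)|^2$.
\end{fact}

Fact~\ref{fact:free} is proved in~\cite{BBH} for Gaussian series. The form above follows by Hermitian dilation and the comparison of Rademacher with Gaussian averages.

\begin{proof}[Proof of Proposition~\ref{prop:fit}]
The law of $u_k$ is symmetric, so we may replace $z_k$ by $\varepsilon_kz_k$ with independent signs $\varepsilon_k$.

\textbf{Step 1. Least squares.} Regard $X_k=u_kv_k^*$ as a unit vector in $\C^{d\times d}\cong\R^{2d^2}$, so that $\langle X_k,W\rangle=\Re(u_k^*Wv_k)$. For $\|G\|_F=1$ and integers $j\ge1$,
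\[
\E|u_k^*Gv_k|^{2j}\le j!\,d^{-j}\,\E\|Gv_k\|^{2j}\le(j!)^2d^{-2j}.
\]
So the marginals of $X_k$ have $\psi_1$-norm at most $C/d$. By Fact~\ref{fact:gram}, with probability tending to one as $d\to\infty$, uniformly in $m$,
\begin{equation}\label{eq:gram}
\|\Theta-I\|_{op}\le\delta:=C(m/d^2)^{1/4}\le\tfrac12 .
\end{equation}
The standard bound for sub-Gaussian matrices~\cite[Theorem 4.6.1]{Ver} gives, again with probability tending to one,
\begin{equation}\label{eq:frames}
\Big\|\sum_ku_ku_k^*\Big\|_{op}+\Big\|\sum_kv_kv_k^*\Big\|_{op}\le C(1+m/d).
\end{equation}
On these events put $\Delta=\Theta^{-1}-I$, so that $\|\Delta\|_{op}\le2\delta$, and let $Y_k=\sum_l\Delta_{lk}X_l$. The equations are solved by $W=W_1+W_2$, where
\[
W_1=\sum_k\varepsilon_kz_kX_k,\qquad W_2=\sum_k\varepsilon_kz_kY_k .
\]

\textbf{Step 2. The main term.} Condition on $z$. For fixed unit vectors $\alpha,\beta$, Bernstein's inequality gives
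\[
\Prob(|\alpha^*W_1\beta|>t)\le4\exp\big(-c\min\{t^2d^2/\|z\|^2,\ td/R\}\big).
\]
A union bound over two $\frac14$-nets of the sphere, followed by averaging over $z$, yields
\[
\E\|W_1\|_{op}\le C\big(R+\E\|z\|/\sqrt d\big)\le C\big(R+\sqrt{m/d}\big).
\]

\textbf{Step 3. The correction.} Condition on vectors $u_k,v_k$ that satisfy~\eqref{eq:gram} and~\eqref{eq:frames}. Then
\[
\sum_kY_kY_k^*\preceq4\delta^2\sum_ku_ku_k^*,\qquad
\sum_kY_k^*Y_k\preceq4\delta^2\sum_kv_kv_k^*,\qquad
\sum_k|\Tr(G^*Y_k)|^2\le12\delta^2\|G\|_F^2 .
\]
The last inequality also gives $\|Y_k\|_F\le4\delta$. Apply Fact~\ref{fact:free} to $A_k=z_kY_k$, conditionally on $z$. We have $\upsilon\le4R\delta$. The matrix Chernoff inequality~\cite[Theorem 5.1.1]{Tr} gives $\E_z\varsigma^2\le C\delta^2(1+m/d+R^2\log d)$. Hence
\[
\E\|W_2\|_{op}\le C\delta\big(\sqrt{m/d}+R\log^{3/2}d\big).
\]
If $m\le d^{3/2}$, then $\delta\log^{3/2}d\le C$. If $m>d^{3/2}$, then $R\log^{3/2}d\le C\sqrt{m/d}$. In both cases $\E\|W_2\|_{op}\le C(R+\sqrt{m/d})$. Markov's inequality completes the proof.
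\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The variable $\|x\|^2/(\ell+1)$ has distribution function $t^\ell$ on $[0,1]$. So $\E\|x\|^2=\ell$, and $a$ is $0$-admissible with $s=1$. The measurements are $y_k=\|x_k\|^2=\ell+1-\xi_k$, where
\[
\xi_k\ge0,\qquad\Prob(\xi_k>t)\le e^{-t/2}.
\]
After adjusting $c$, we may assume $m\le c\ell^2n$. We construct $Z\succeq0$ on $\C^{n-\ell}$ with
\begin{equation}\label{eq:goal}
g_k^*Zg_k=y_k\quad(k\le m),\qquad\Tr Z\le\ell-\tfrac12,\qquad\|Z\|_{op}\le\tfrac12 .
\end{equation}
Extend $Z$ by zero. Every Ky Fan norm of $Z$ is then at most $1-\frac1{2\ell}$ times that of $M_0$, and the theorem follows from Fan's dominance principle. We choose small universal constants $c_1$ and $\epsilon$ first, then $c$, and then take $n$ large. Put $R=\min\{\epsilon\ell,\log^2n\}$.

\textbf{Step 1. Exceptional measurements.} If $\ell<2/\epsilon$, let $\mathcal I=\{1,\dots,m\}$. Otherwise $R\ge2$, and we let $\mathcal I=\{k:\xi_k>R\}$. In both cases
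\[
\E|\mathcal I|\le c\,C_\epsilon\,n/\ell ,
\]
because $\ell^3e^{-R/2}$ is bounded in terms of $\epsilon$. So $|\mathcal I|\le c_1n/\ell$ with probability at least $0.99$.

Let $G$ have columns $g_k$, $k\in\mathcal I$. These vectors are independent of $\mathcal I$. Hence, with probability tending to one, the smallest singular value of $G$ is at least $\sqrt n/2$. Define
\[
Z_0=G(G^*G)^{-1}\operatorname{diag}(y_k)_{k\in\mathcal I}\,(G^*G)^{-1}G^*\succeq0 ,
\]
with $Z_0=0$ if $\mathcal I$ is empty. Then $g_k^*Z_0g_k=y_k$ for $k\in\mathcal I$, and
\[
\|Z_0\|_{op}\le8\ell/n\le8/\sqrt n,\qquad\Tr Z_0\le8c_1\le\tfrac12 .
\]
If $\mathcal I$ contains all indices, then $Z=Z_0$ satisfies~\eqref{eq:goal}.

\textbf{Step 2. The remaining measurements.} Condition on $\mathcal I$ and on $(x_k,g_k)_{k\in\mathcal I}$. Let $d=\lfloor n/4\rfloor$. Choose two mutually orthogonal $d$-dimensional subspaces of $\C^{n-\ell}$, both orthogonal to the range of $G$. For $k\notin\mathcal I$, let $u_k,v_k$ be the components of $g_k$ in these subspaces. They are standard Gaussian vectors, independent of each other and of $(x_k,g_k^*Z_0g_k)$. Put $\alpha=(\ell-1)/(2d)$ and
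\[
\zeta_k=y_k-g_k^*Z_0g_k-\alpha(\|u_k\|^2+\|v_k\|^2)=2-\xi_k-g_k^*Z_0g_k-\rho_k ,
\]
where $\rho_k=\alpha(\|u_k\|^2+\|v_k\|^2-2d)$. Since $\ell^2\le n$, we have $\E\zeta_k^2\le C$. Consider the event
\[
\mE_k=\big\{g_k^*Z_0g_k\le1,\ |\rho_k|\le R,\ \|u_k\|^2\ge d/2,\ \|v_k\|^2\ge d/2\big\}.
\]
Note that $R/\ell\ge\min\{\epsilon,n^{-1/2}\log^2n\}$. By Bernstein's inequality, $\Prob(\mE_k^c)\le e^{-c\log^4n}$ for large $n$. So all these events hold with probability tending to one. Let
\[
z_k=\frac{d\,\zeta_k}{2\|u_k\|\|v_k\|}\,\mathbf 1_{\mE_k}.
\]
These variables are independent, and they are independent of the directions $u_k/\|u_k\|$ and $v_k/\|v_k\|$. They satisfy $|z_k|\le2R$ and $\E z_k^2\le C$. After rescaling by a constant, Proposition~\ref{prop:fit} applies to these directions. With probability at least $0.95-o(1)$ it gives a matrix $W$ with
\[
\frac2d\,\Re(u_k^*Wv_k)=\zeta_k\quad(k\notin\mathcal I),\qquad
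\|W\|_{op}\le C(\epsilon+\sqrt c\,)\,\ell\le\frac{\ell-1}2 .
\]

\textbf{Step 3. Summary.} On the sum of the two subspaces, define
\[
Z_1=\begin{pmatrix}\alpha I&W/d\\ W^*/d&\alpha I\end{pmatrix}.
\]
Then $0\preceq Z_1\preceq2\alpha I$ and $\Tr Z_1=\ell-1$. Also $Z_1g_k=0$ for $k\in\mathcal I$, and $g_k^*Z_1g_k=y_k-g_k^*Z_0g_k$ for $k\notin\mathcal I$. Thus $Z=Z_0+Z_1$ satisfies~\eqref{eq:goal}. The total failure probability is at most $0.06+o(1)$.
\end{proof}

\section{Identifiability and Stability of Phase Retrieval}\label{sec:stability}

The factor $r$ lost in Theorem~\ref{thm:lower} is a cost of convex relaxation. The next theorem shows that the measurements themselves determine all low-rank matrices at the optimal rate. For $x,x'\in\C^n$, let $\operatorname{dist}(x,x')=\min_\theta\|x-e^{\mathrm i\theta}x'\|$.

\begin{theorem}\label{thm:ident}
Let $a$ be $\gamma$-admissible and $m\ge Crn$. With probability at least $1-e^{-cm}$, all $M,M'\in\mH_n$ of rank at most $r$ satisfy
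\[
\|\mA(M)-\mA(M')\|_{\ell_q}\ge c\,m^{1/q}\,\frac{\|M-M'\|_F}{\sqrt r}.
\]
In particular, if $m\ge Cn$, then with the same probability, for all $x,x'\in\C^n$,
\[
\Big\|\big\{|\langle a_k,x\rangle|^2-|\langle a_k,x'\rangle|^2\big\}_{k=1}^m\Big\|_{\ell_q}\ge c\,m^{1/q}\operatorname{dist}^2(x,x').
\]
\end{theorem}

\begin{proof}
The matrix $H=M-M'$ satisfies $\|H\|_*\le\sqrt{2r}\|H\|_F$. So~\eqref{eq:population} gives $\|H\|_b\ge c\|H\|_F/\sqrt r$. Now apply the second part of Lemma~\ref{lm:sample}. For the last statement, take $r=1$ and use $\operatorname{dist}^2(x,x')\le2\|xx^*-x'x'^*\|_F$ from~\cite[Lemma A.4]{DR}.
\end{proof}

\begin{remark}[Phase Retrieval via PhaseLift]
For $r=1$ the two rates $rn$ and $r^2n$ coincide. By Theorem~\ref{thm:uniform}, PhaseLift recovers every $x_0\in\C^n$ from $\mathcal O(n)$ admissible measurements, with $\|M^\sharp-x_0x_0^*\|_*\le C\eta/m^{1/q}$. No condition such as $\E|a_i|^4>1$, needed for independent entries in~\cite{HL}, has to be imposed.
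\end{remark}

\appendix

\section{Proof of Fact~\ref{fact:int}}\label{ap:int}

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Put $\chi_j=\chi(\varphi/j)$. Since $\varphi\to\infty$ at infinity, the functions $\chi_j$ have compact support and increase to $1$. Let
\[
\Psi_j(t)=j^{-2}\int_t^\infty\chi'(z/j)^2\,dz .
\]
Then $0\le\Psi_j\le C/j$, and $\Psi_j(\varphi)$ has compact support. The function $L\varphi=d-\langle\nabla V(\nabla\varphi),\nabla\varphi\rangle$ is bounded. Therefore
\[
\E\Gamma(\chi_j)=-\E\Gamma(\Psi_j(\varphi),\varphi)=\E[\Psi_j(\varphi)L\varphi]\longrightarrow0 .
\]
We may assume $0\le u\le1$ and $Lu\ge-A$ with $A\ge0$. Integration by parts gives
\[
\E\chi_j^2\Gamma(u)=-\E\chi_j^2uLu-2\E\chi_ju\,\Gamma(\chi_j,u)\le A+2\big(\E\chi_j^2\Gamma(u)\big)^{1/2}\big(\E\Gamma(\chi_j)\big)^{1/2}.
\]
So $\E\chi_j^2\Gamma(u)$ is bounded in $j$, and $\E\chi_j^2Lu=-2\E\chi_j\Gamma(\chi_j,u)\to0$. Monotone convergence, applied to $\chi_j^2(Lu+A)$, shows that $Lu$ is integrable with mean zero. \qed

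\begin{thebibliography}{99}
\small

\bibitem{ALPT1} R. Adamczak, A. E. Litvak, A. Pajor and N. Tomczak-Jaegermann. Restricted isometry property of matrices with independent columns and neighborly polytopes by random sampling. \emph{Constr. Approx.} 34 (2011), 61--88. arXiv:0904.4723.

\bibitem{ALPT2} R. Adamczak, A. E. Litvak, A. Pajor and N. Tomczak-Jaegermann. Sharp bounds on the rate of convergence of the empirical covariance matrix. \emph{C. R. Math.} 349 (2011), 195--200.

\bibitem{BBH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234 (2023), 419--487.

\bibitem{BMMP} A. S. Bandeira, A. Maillard, S. Mendelson and E. Paquette. Fitting an ellipsoid to a quadratic number of random points. \emph{ALEA} 21 (2024).

\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474, 2026.

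\bibitem{Bob} S. G. Bobkov. Convex bodies and norms associated to convex measures. \emph{Probab. Theory Relat. Fields} 147 (2010), 303--332.

\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{CZ} T. T. Cai and A. Zhang. ROP: Matrix recovery via rank-one projections. \emph{Ann. Statist.} 43 (2015), 102--138.

\bibitem{CL} E. J. Cand\`es and X. Li. Solving quadratic equations via PhaseLift when there are about as many equations as unknowns. \emph{Found. Comput. Math.} 14 (2014), 1017--1026.

\bibitem{CSV} E. J. Cand\`es, T. Strohmer and V. Voroninski. PhaseLift: Exact and stable signal recovery from magnitude measurements via convex programming. \emph{Comm. Pure Appl. Math.} 66 (2013), 1241--1274.

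\bibitem{CW} A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8 (2001), 233--248.

\bibitem{CCG} Y. Chen, Y. Chi and A. J. Goldsmith. Exact and stable covariance estimation from quadratic sampling via convex programming. \emph{IEEE Trans. Inform. Theory} 61 (2015), 4034--4059.

\bibitem{ChK} Y. Chen and B. Klartag. Preprint on the sharp thin-shell inequality, 2026.

\bibitem{CK} D. Cordero-Erausquin and B. Klartag. Moment measures. \emph{J. Funct. Anal.} 268 (2015), 3834--3866.

\bibitem{DR} J. C. Duchi and F. Ruan. Solving (most) of a set of quadratic equalities: Composite optimization for robust phase retrieval. \emph{Inf. Inference} 8 (2019), 471--529.

\bibitem{EM} Y. C. Eldar and S. Mendelson. Phase retrieval: Stability and recovery guarantees. \emph{Appl. Comput. Harmon. Anal.} 36 (2014), 473--494.

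\bibitem{Fa} M. Fathi. Stein kernels and moment maps. \emph{Ann. Probab.} 47 (2019), 2172--2185.

\bibitem{GM1} I. Glazer and D. Mikulincer. Anti-concentration of polynomials: Dimension-free covariance bounds and decay of Fourier coefficients. \emph{J. Funct. Anal.} 283 (2022).

\bibitem{GM2} I. Glazer and D. Mikulincer. Anti-concentration of polynomials: $L^p$ balls and symmetric measures. arXiv:2603.22664, 2026.

\bibitem{GJ} P. W. Goldberg and M. R. Jerrum. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Machine Learning} 18 (1995), 131--148.

\bibitem{HL} G. Huang and S. Li. Low-rank matrix recovery via heavy-tailed quadratic sampling. arXiv:2607.08671, 2026.

\bibitem{KKRT} M. Kabanava, R. Kueng, H. Rauhut and U. Terstiege. Stable low-rank matrix recovery via null space properties. \emph{Inf. Inference} 5 (2016), 405--441.

\bibitem{Kl} B. Klartag. Logarithmically-concave moment measures I. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116, Springer, 2014, 231--260.

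\bibitem{KM} V. Koltchinskii and S. Mendelson. Bounding the smallest singular value of a random matrix without concentration. \emph{Int. Math. Res. Not.} 2015, 12991--13008.

\bibitem{KS} F. Krahmer and D. St\"oger. Complex phase retrieval from subgaussian measurements. \emph{J. Fourier Anal. Appl.} 26 (2020), 89.

\bibitem{KRT} R. Kueng, H. Rauhut and U. Terstiege. Low rank matrix recovery from rank one measurements. \emph{Appl. Comput. Harmon. Anal.} 42 (2017), 88--116.

\bibitem{Let} B. Letwin. The KLS constant is $O(\log^{1/4}n)$. arXiv:2607.24164, 2026.

\bibitem{McC} R. J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128 (1997), 153--179.

\bibitem{MM} E. Meckes and M. Meckes. Spectral measures of powers of random matrices. \emph{Electron. Commun. Probab.} 18 (2013), no. 78.

\bibitem{Tr} J. A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8 (2015), 1--230.

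\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
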